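\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathrm{C}}
\newcommand{\uT}{\underline{T}}
\newcommand{\uX}{\underline{X}}
\newcommand{\uU}{\underline{U}}
\newcommand{\uS}{\underline{S}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\ua}{\underline{a}}
\newcommand{\uv}{\underline{v}}
\newcommand{\uw}{\underline{w}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Mor}{\mathrm{Mor}}

\begin{document}

\title[A short proof for parametrizations with $\mu=2$]{Minimal equations of the Rees Algebra of a rational plane parametrization with $\mu=2$: a short proof}
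\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A30; Secondary 14H50}

\begin{abstract}
Cortadellas Ben\'itez and D'Andrea listed minimal generators for the defining ideal of the Rees Algebra of a proper rational plane parametrization with $\mu=2$. We give an elementary, self-contained proof of their result, in which one argument shows that each list generates the ideal and is minimal.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\K$ be an algebraically closed field of any characteristic, and write $\uT=T_0,T_1$ and $\uX=X_0,X_1,X_2$. Consider three forms $u_0,u_1,u_2$ of degree $d$ in $R:=\K[\uT]$ whose greatest common divisor is $1$. The Rees Algebra of $I:=\langle u_0,u_1,u_2\rangle$ is the image of the map of $R$-algebras
\[
\Phi\colon A:=R[\uX]\longrightarrow R[Z],\qquad X_l\longmapsto u_lZ,
\]
and $\kK:=\ker\Phi$ is its \emph{defining ideal}. The same forms define a map $\phi\colon\PP^1\to\PP^2$ onto a rational curve $\cC$. We assume that $\phi$ is \emph{proper}, that is, birational onto $\cC$. In geometric design the elements of $\kK$ are known as moving curves, and they serve to compute the equation of $\cC$; see \cite{Cox08}.

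Let $\mu$ be the least degree of a nonzero syzygy of $u_0,u_1,u_2$. For $\mu=1$, generators of $\kK$ were found in \cite{CHW08,Bus09}. For $\mu=2$, Cortadellas Ben\'itez and D'Andrea gave explicit minimal generators in \cite[Theorems 3.4, 3.7 and 5.4]{CD14}. If $\cC$ has a point of multiplicity greater than $2$, their proof combines resultants, results from \cite{CD13}, and an induction on the $\uT$-degree. Kustin, Polini and Ulrich \cite{KPU13} treat this case with local cohomology. If $\cC$ has only double points, the generators are Bus\'e's determinants of Morley forms. Bus\'e \cite{Bus09} proves that they generate by means of Jouanolou's duality and a Buchsbaum--Rim complex, and \cite{CD14} deduces minimality from a determinantal formula for the resultant in \cite{Jou97}.

The work closest to ours is that of Madsen \cite{Mad15}, who extends the method of \cite{KPU11}. He embeds the quotient of $A$ by the first syzygy into a polynomial ring, where $\kK$ is cut out by a single form $g$. His general theorems give the minimal generators of $\uT$-degree at least $\mu$, and generators, not always minimal, in $\uT$-degree $\mu-1$. Both kinds of curves with $\mu=2$ occur among his examples. The substitution $\sigma$ used below is his, and so is the statement of Proposition \ref{sigma}; see \cite[Theorem 2.9(a) and Proposition 3.1]{Mad15}. The idea of producing generators by multiplying $g$ by the new variables is also his, and is developed further in \cite{CCD18}. His proofs go through double duals, Castelnuovo--Mumford regularity, an integral extension to the ring of a scroll, and a study of monomial modules over that ring.

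We prove the three theorems of \cite{CD14}, for the same polynomials and for every choice allowed in their construction (Theorems \ref{odd}, \ref{even} and \ref{mild}). Two things make the proof short. First, we compute the quotient of the polynomial ring by the images of $X_0,X_1,X_2$ (Lemma \ref{quotient}). This takes a few lines and replaces the tools just listed. It shows that $\sigma$ is onto in positive $\uT$-degree, and it displays the minimal generators, including those of $\uT$-degree one. Second, Bus\'e's matrices factor after the substitution, and their maximal minors become monomials times $g$, up to sign (Proposition \ref{morley}). We have not found this identity in the literature. It removes the need for the theorems of Bus\'e and Jouanolou. Apart from the standard formulas for the degree and the multiplicities of a properly parametrized curve, we use only the Hilbert--Burch theorem, Gauss's lemma and Nakayama's lemma.

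Section \ref{prelim} introduces $\sigma$ and ends with a test for minimal sets of generators, Theorem \ref{test}. We apply the test to curves with a very singular point in Section \ref{sing}, and to the remaining curves in Section \ref{nosing}. Section \ref{final} indicates which step is special to $\mu=2$.

\section{Preliminaries on syzygies and singularities}\label{prelim}

From now on $\mu=2$. We give $T_0,T_1$ bidegree $(1,0)$ and $X_0,X_1,X_2$ bidegree $(0,1)$. By the Hilbert--Burch theorem (see \cite{CSC98}), $d\geq4$ and the $R$-module of syzygies $\kK_{*,1}$ has a basis
\[
P\in\kK_{2,1},\qquad Q\in\kK_{d-2,1},
\]
which we fix. The ideal $\kK\cap\K[\uX]$ is generated by the equation $\cE_d$ of $\cC$, which has degree $d$ because $\phi$ is proper. We write
\[
P=L^0T_0^2+L^*T_0T_1+L^1T_1^2,\qquad L^0,L^*,L^1\in\K[\uX]_1.
\]
Several constructions below involve decomposing a homogeneous polynomial. Any decomposition with homogeneous coefficients may be used. All the constructions commute with linear changes of $\uX$.

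\subsection{The two shapes of $P$}
Call a polynomial over $R$ \emph{primitive} if its coefficients have no common factor. The syzygy $P$ is primitive, since it has least degree. So the three quadrics that multiply $X_0,X_1,X_2$ in $P$ span a space of dimension $2$ or $3$. We call $P$ \emph{axial} in the first case and \emph{non-axial} in the second. After a linear change of $\uX$ we have, respectively,
\begin{align}
P&=p_1X_0-p_0X_1\quad\text{with $p_0,p_1\in R_2$ coprime},\label{ax}\\
P&=T_1^2X_0-T_0T_1X_1+T_0^2X_2.\label{nonax}
\end{align}
A point of $\cC$ is \emph{very singular} if its multiplicity exceeds $2$. The next fact is known (compare \cite[Section 2.1]{CD14}), and we include its proof.

\begin{proposition}\label{geometry}
If $\cC$ has a very singular point, then $P$ is axial. If $P$ is axial, then $\cC$ has a point of multiplicity $d-2$.
\end{proposition}

\begin{proof}
Put $q=\gcd(u_0,u_1)$. The multiplicity $m$ of $\cC$ at $(0:0:1)$ is its local intersection number with a general line through that point. Since $\phi$ is proper, $m=\deg q$. The syzygies not involving $X_2$ are the multiples of the primitive syzygy $P'=(u_1X_0-u_0X_1)/q$, which has $\uT$-degree $d-m$.

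For the first claim, move the very singular point to $(0:0:1)$. Then $d-m<d-2$, so $P$ divides $P'$. For the second, use the coordinates of \eqref{ax}. Then $P'$ divides $P$. In both cases the two primitive polynomials agree up to a constant, so $P$ is axial and $m=d-2$.
\end{proof}

\subsection{The substitution}
Let $B:=R[U_0,U_1]$. We define a bigrading of $B$ and a map of $R$-algebras $\sigma\colon A\to B$ by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc|cc}
&\sigma(X_0)&\sigma(X_1)&\sigma(X_2)&\deg U_0&\deg U_1\\ \hline
\text{$P$ as in \eqref{ax}}&p_0U_0&p_1U_0&U_1&(-2,1)&(0,1)\\
\text{$P$ as in \eqref{nonax}}&T_0U_0&T_0U_1+T_1U_0&T_1U_1&(-1,1)&(-1,1)
\end{array}
\]
In both cases $\sigma$ preserves bidegrees and $\sigma(P)=0$. Put $g:=\sigma(Q)\in B_{d-2,1}$, and consider the ideals of $B$
\[
\fx:=\langle\sigma(X_0),\sigma(X_1),\sigma(X_2)\rangle,\qquad \ft:=\langle T_0,T_1\rangle.
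\]

\begin{lemma}\label{quotient}\leavevmode
\begin{enumerate}
\item If $P$ is axial and $j\geq1$, then $(B/\fx)_{i,j}=(R/\langle p_0,p_1\rangle)_{i+2j}\,U_0^j$. This space has dimension $1,2,1$ for $i+2j=0,1,2$, and is zero otherwise.
\item If $P$ is non-axial, then $\fx$ contains every monomial $\uT^{\ua}\uU^{\uv}$ with $|\ua|\geq1$, $|\uv|\geq1$ and $|\ua|+|\uv|\geq3$.
\end{enumerate}
In both cases, $B_{i,j}\subset\fx$ for all $i,j\geq1$.
\end{lemma}

\begin{proof}
(1) The equality holds because $\fx=\langle p_0U_0,p_1U_0,U_1\rangle$. As $p_0,p_1$ are coprime, the four cubics $T_ap_b$ are linearly independent, so they span $R_3$. The dimensions follow.

(2) In $B/\fx$ we have $T_0U_0=T_1U_1=0$ and $T_0U_1=-T_1U_0$. The left side of the last equality is killed by $U_0$ and $T_1$, and the right side by $T_0$ and $U_1$. So each product $T_aU_b$ is killed by all four variables.

Finally, let $i,j\geq1$. In (1) we have $i+2j\geq3$. In (2) the monomials of $B_{i,j}$ have $|\ua|=i+j\geq2$ and $|\uv|=j\geq1$.
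\end{proof}

\begin{proposition}\label{sigma}\leavevmode
\begin{enumerate}
\item $\ker\sigma=\langle P\rangle$. In particular, $\sigma$ is injective in $\uT$-degrees $0$ and $1$.
\item $\sigma(A_{i,j})=B_{i,j}$ for all $i\geq1$.
\item $\kK=\sigma^{-1}(gB)$, and $g\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Over the field $\K(\uT)$, the map $\sigma$ is a linear substitution from three variables onto two. Its kernel is therefore generated by the linear form $P$. Since $P$ is primitive, Gauss's lemma gives the same over $R$.

(2) This is clear for $j=0$. For $j\geq1$, Lemma \ref{quotient} gives $B_{i,j}=\sum_l\sigma(X_l)B_{i,j-1}$, and we conclude by induction.

(3) As $Q\notin\langle P\rangle$, we have $g\neq0$. Over $\K(\uT)$, the map $\Phi$ is a linear substitution from three variables onto one, so its kernel is generated by the independent linear forms $P$ and $Q$. Hence $F\in A$ lies in $\kK$ if and only if $g$ divides $\sigma(F)$ in $\K(\uT)[U_0,U_1]$. By Gauss's lemma it remains to see that $g$ is primitive. If it is not, then $g=\ell g'$ with $\ell\in R_1$ and $g'\in B_{d-3,1}$. By (2), $g'=\sigma(Q')$ with $Q'\in A_{d-3,1}$, and by (1), $Q\equiv\ell Q'$ modulo $P$. Then $Q'$ is a syzygy of degree less than $d-2$, hence a multiple of $P$. So is $Q$, a contradiction.
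\end{proof}

\subsection{A test for minimal generators}
If $\sigma(F)=hg$, we say that $F$ has \emph{cofactor} $h$. By Proposition \ref{sigma}, the polynomials that have a cofactor are exactly the elements of $\kK$. Moreover, for $i\geq1$, taking cofactors is an isomorphism
\begin{equation}\label{iso}
(\kK/\langle P\rangle)_{i,j}\xrightarrow{\ \sim\ }B_{i+2-d,\,j-1}.
\end{equation}

\begin{theorem}\label{test}
Let $\mathrm F$ be a family of bihomogeneous polynomials whose cofactors are, up to sign and each occurring once, the members of the appropriate list below.
\begin{enumerate}
\item If $P$ is axial and $d=2k-1$:
\[1,\ U_0,\ \dots,\ U_0^{k-2},\ cU_0^{k-2},\qquad\text{for some } c\in B_{0,1}\setminus\fx.\]
\item If $P$ is axial and $d=2k$:
\[1,\ U_0,\ \dots,\ U_0^{k-2},\ V_0U_0^{k-2},\ V_1U_0^{k-2},\quad\text{for some basis $V_0,V_1$ of } B_{-1,1}.\]
\item If $P$ is non-axial: the monomials $\uU^{\uv}$ with $|\uv|\leq d-3$.
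\end{enumerate}
Then $\{\cE_d,P\}\cup\mathrm F$ is a minimal set of generators of $\kK$.
\end{theorem}

\begin{proof}
For $j\geq1$ put
\[
W_{1,j}:=(B/\fx)_{3-d,\,j-1},\qquad W_{i,j}:=\big(B/(\fx+\ft)\big)_{i+2-d,\,j-1}\quad(i\geq2).
\]
We first check that each list is a basis of $\bigoplus W_{i,j}$.

Let $P$ be axial. Then $B/(\fx+\ft)=\K[U_0]$, so the summands with $i\geq2$ contribute the powers $U_0^{j-1}$ with $d-2j\geq2$. We have $W_{1,1}=0$, and for $j\geq2$ Lemma \ref{quotient}(1) gives
\[
W_{1,j}=(R/\langle p_0,p_1\rangle)_{2j+1-d}\,U_0^{j-1}.
\]
If $d=2k-1$, this is nonzero only for $j=k-1$ and $j=k$, and is then a line. These two lines are spanned by $U_0^{k-2}$ and $cU_0^{k-2}$, since modulo $U_1$ we have $c\equiv rU_0$ with $r\in R_2\setminus\langle p_0,p_1\rangle$. If $d=2k$, it is nonzero only for $j=k$, and $W_{1,k}=R_1U_0^{k-1}=B_{-1,1}U_0^{k-2}$.

Let $P$ be non-axial. Then $\fx\subset\ft$ and $B/\ft=\K[U_0,U_1]$, so the summands with $i\geq2$ contribute the $\uU^{\uv}$ with $|\uv|\leq d-4$. The monomials $\uT^{\ua}\uU^{\uv}$ of $B_{3-d,*}$ satisfy $|\uv|=|\ua|+d-3$. Those with $|\ua|\geq1$ lie in $\fx$ by Lemma \ref{quotient}(2). The others are the $\uU^{\uv}$ with $|\uv|=d-3$, which are independent even modulo $\ft$. This completes the check, and shows that in all cases $W_{1,j}=0$ for $j\geq d$.

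Now let $\fM:=\langle\uT,\uX\rangle\subset A$. By the graded form of Nakayama's lemma, we must show that $\{\cE_d,P\}\cup\mathrm F$ gives a basis of $\kK/\fM\kK$. The class of $\cE_d$ is a basis in $\uT$-degree $0$. The class of $P$ is nonzero, because $\kK_{1,1}=\kK_{2,0}=0$. So it suffices to show that, for $i\geq1$, the quotient of $B_{i+2-d,\,j-1}$ by the cofactors of
\[
(\fM\kK)_{i,j}=\sum_lX_l\,\kK_{i,j-1}+\sum_aT_a\,\kK_{i-1,j}
\]
is $W_{i,j}$. By \eqref{iso}, the cofactors of the first sum fill $\fx_{i+2-d,\,j-1}$. If $i\geq2$, those of the second sum fill $\ft_{i+2-d,\,j-1}$ for the same reason. If $i=1$, the second sum adds nothing: it is zero for $j<d$, while for $j\geq d$ the space $W_{1,j}$ is already zero.
\end{proof}

\section{Curves with $\mu=2$ and a very singular point}\label{sing}

In this section $P$ is axial, as in \eqref{ax}. By Proposition \ref{geometry}, this covers every curve with a very singular point. Write $d=2k-1$ or $d=2k$. The polynomials defined here are those of \cite{CD14}, and our only task is to compute their cofactors.

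A bihomogeneous $F$ of $\uT$-degree at least $3$ can be written as $F=p_0F'+p_1F''$, because $R_3\subset\langle p_0,p_1\rangle$. Put $\cD_T(F):=X_0F'+X_1F''$. Then $\sigma(\cD_T(F))=U_0\,\sigma(F)$. Hence the polynomials
\[
F_{d-2,1}:=Q,\qquad F_{d-2j,j}:=\cD_T(F_{d-2j+2,j-1})\quad(2\leq j\leq k-1),
\]
which are indexed by their bidegrees, satisfy
\begin{equation}\label{chain}
\sigma(F_{d-2j,j})=U_0^{j-1}g\qquad(1\leq j\leq k-1).
\end{equation}

\subsection{Odd degree}
Let $d=2k-1$. Here $k\geq3$, since $\mu=2$ forces $d\geq4$. Write
\[
P=T_0G+T_1H,\qquad F_{1,k-1}=T_0f^1-T_1f^0,
\]
with $G,H\in A_{1,1}$ and $f^0,f^1\in\K[\uX]_{k-1}$, and define $F_{1,k}:=f^0G+f^1H$.

\begin{lemma}\label{oddlemma}
The cofactor of $F_{1,k}$ is $-cU_0^{k-2}$ for some $c\in B_{0,1}\setminus\fx$.
\end{lemma}

\begin{proof}
From $\sigma(P)=0$ we get $\sigma(G)=T_1c$ and $\sigma(H)=-T_0c$ with $c\in B_{0,1}$. Therefore $\sigma(F_{1,k})=-c\,\sigma(F_{1,k-1})=-cU_0^{k-2}g$. Suppose that $c\in\fx$, that is, $c=\sigma(\ell)$ with $\ell\in\K[\uX]_1$. Then $G=T_1\ell$, because $\sigma$ is injective in $\uT$-degree $1$. So $T_1$ divides $P$, which is impossible since $P$ is primitive.
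\end{proof}

\begin{theorem}\label{odd}
Let $\phi$ be proper, with $\mu=2$ and $d=2k-1$, and let $\cC$ have a very singular point. Then $\kK$ is minimally generated by the $\frac{d+5}2$ polynomials
\[
\cE_d,\ P,\ F_{d-2,1},\ F_{d-4,2},\ \dots,\ F_{1,k-1},\ F_{1,k}.
\]
\end{theorem}

\begin{proof}
By \eqref{chain} and Lemma \ref{oddlemma}, Theorem \ref{test}(1) applies.
\end{proof}

\begin{example}
Take the parametrization $(T_0^5,\,T_0^3T_1^2,\,T_1^5)$ from \cite[Example 3.5]{CD14}. Here $P=T_1^2X_0-T_0^2X_1$ and $Q=T_1^3X_1-T_0^3X_2$, so $g=T_1^5U_0-T_0^3U_1$. The two generators of $\uT$-degree one are
\[
F_{1,2}=T_1X_1^2-T_0X_0X_2,\qquad F_{1,3}=T_0X_1^3-T_1X_0^2X_2,
\]
with cofactors $U_0$ and $T_0T_1U_0^2$. The second is needed because $T_0T_1\notin\langle T_0^2,T_1^2\rangle$.
\end{example}

\subsection{Even degree}
Let $d=2k$. We allow $k=2$, which will be needed in Section \ref{nosing}. Write $F_{2,k-1}=M^0T_0^2+M^*T_0T_1+M^1T_1^2$ with coefficients in $\K[\uX]_{k-1}$, and define $F^0_{1,k},F^1_{1,k}\in A_{1,k}$ by
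\begin{equation}\label{evenforms}
T_1F^0_{1,k}=M^0P-L^0F_{2,k-1},\qquad T_0F^1_{1,k}=M^1P-L^1F_{2,k-1}.
\end{equation}

\begin{lemma}\label{evenlemma}
The cofactors of $F^0_{1,k}$ and $F^1_{1,k}$ are $-V_1U_0^{k-2}$ and $-V_0U_0^{k-2}$ for some basis $V_0,V_1$ of $B_{-1,1}$.
\end{lemma}

\begin{proof}
From $\sigma(P)=0$ we get
\[
\sigma(L^0)=T_1V_1,\qquad\sigma(L^1)=T_0V_0,\qquad\sigma(L^*)=-T_0V_1-T_1V_0
\]
with $V_0,V_1$ in the two-dimensional space $B_{-1,1}$. The cofactors now follow from \eqref{chain} and \eqref{evenforms}. For $(s_0,s_1)\in\K^2\setminus\{0\}$ we have
\[
\sigma\big(P(s_0,s_1,\uX)\big)=(s_0T_1-s_1T_0)(s_0V_1-s_1V_0).
\]
The left side is nonzero, because $P$ is primitive and $\sigma$ is injective in $\uT$-degree $0$. So $V_0,V_1$ are linearly independent.
\end{proof}

\begin{theorem}\label{even}
Let $\phi$ be proper, with $\mu=2$ and $d=2k$. Suppose that $\cC$ has a very singular point or, more generally, that $P$ is axial. Then $\kK$ is minimally generated by the $\frac{d+6}2$ polynomials
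\[
\cE_d,\ P,\ F_{d-2,1},\ F_{d-4,2},\ \dots,\ F_{2,k-1},\ F^0_{1,k},\ F^1_{1,k}.
\]
\end{theorem}

\begin{proof}
By \eqref{chain} and Lemma \ref{evenlemma}, Theorem \ref{test}(2) applies.
\end{proof}

\section{Curves with only double points}\label{nosing}

We recall the forms of \cite{Jou97,Bus09} that enter the third theorem of \cite{CD14}, and compute their cofactors directly from the definitions.

\subsection{Sylvester forms}
For $\uv=(v_0,v_1)$ equal to $(1,0)$ or $(0,1)$, write
\[
P=T_0^{1+v_0}P^{0,\uv}+T_1^{1+v_1}P^{1,\uv},\qquad Q=T_0^{1+v_0}Q^{0,\uv}+T_1^{1+v_1}Q^{1,\uv},
\]
and put $\Delta^{\uv}:=P^{0,\uv}Q^{1,\uv}-P^{1,\uv}Q^{0,\uv}\in A_{d-3,2}$. Necessarily $P^{0,(1,0)}=L^0$ and $P^{1,(0,1)}=L^1$, so Cramer's rule gives
\begin{equation}\label{cramer}
T_1\Delta^{(1,0)}=L^0Q-Q^{0,(1,0)}P,\qquad T_0\Delta^{(0,1)}=Q^{1,(0,1)}P-L^1Q.
\end{equation}
If $P$ is as in \eqref{nonax}, then $L^0=X_2$ and $L^1=X_0$, and therefore
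\begin{equation}\label{sylvester}
\sigma(\Delta^{(1,0)})=U_1g,\qquad\sigma(\Delta^{(0,1)})=-U_0g.
\end{equation}

\subsection{Morley forms}
Take new variables $\uS=S_0,S_1$ and write
\begin{equation}\label{differences}
\begin{aligned}
P(\uT,\uX)-P(\uS,\uX)&=(T_0-S_0)P^0+(T_1-S_1)P^1,\\
Q(\uT,\uX)-Q(\uS,\uX)&=(T_0-S_0)Q^0+(T_1-S_1)Q^1.
\end{aligned}
\end{equation}
Here $P^a$ and $Q^a$ are linear in $\uX$, and homogeneous in $(\uS,\uT)$ of degrees $1$ and $d-3$. The \emph{Morley form} is $\Mor:=P^0Q^1-P^1Q^0$. Let $\Mor_n$ be its part of degree $n$ in $\uS$.

We identify a form of degree $n$ in $\uS$ with the column of its coefficients in the basis $S_0^n,S_0^{n-1}S_1,\dots,S_1^n$. For $2\leq n\leq d-3$, consider the $(n+1)\times n$ matrix
\[
\bM:=\Big(\,S_0^{n-2}P(\uS,\uX)\ \Big|\ \cdots\ \Big|\ S_1^{n-2}P(\uS,\uX)\ \Big|\ \Mor_n\Big),
\]
whose first $n-1$ columns are the $\uS^{\uw}P(\uS,\uX)$ with $|\uw|=n-2$. For $|\uv|=n$, let $\Delta^{\uv}$ be the signed maximal minor of $\bM$ that omits the row of $\uS^{\uv}$. It has bidegree $(d-2-n,\,n+1)$. In \cite{CD14} these are denoted $\bM_i$ and $\Delta^{\uv}_{i,d-1-i}$, with $i=d-2-n$.

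\begin{proposition}\label{morley}
If $P$ is as in \eqref{nonax}, then $\sigma(\Delta^{\uv})=\pm\,\uU^{\uv}g$ for $2\leq|\uv|\leq d-3$.
\end{proposition}

\begin{proof}
Let $n=|\uv|$. Extend $\sigma$ by fixing $S_0,S_1$, and write $[\uS,\uY]:=S_0Y_1-S_1Y_0$ for any pair $\uY$. The definition of $\sigma$ says that
\[
\sigma\big(P(\uS,\uX)\big)=[\uS,\uU]\,[\uS,\uT].
\]
We show first that $[\uS,\uU]$ also divides the last column of $\sigma(\bM)$. Since $-[\uS,\uT]=(T_0-S_0)T_1-(T_1-S_1)T_0$, the first line of \eqref{differences} becomes
\[
(T_0-S_0)\big(\sigma(P^0)-[\uS,\uU]T_1\big)+(T_1-S_1)\big(\sigma(P^1)+[\uS,\uU]T_0\big)=0.
\]
As $T_0-S_0$ and $T_1-S_1$ are coprime, there is $e\in B[\uS]$ with
\[
\sigma(P^0)=[\uS,\uU]T_1+e\,(T_1-S_1),\qquad\sigma(P^1)=-[\uS,\uU]T_0-e\,(T_0-S_0).
\]
In fact $e\in B$, because $P^0$ has degree at most one in $\uS$. By the second line of \eqref{differences},
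\[
\sigma(\Mor)=[\uS,\uU]\,N+e\,\sigma\big(Q(\uT,\uX)-Q(\uS,\uX)\big),\quad\text{where } N:=\sigma(T_0Q^0+T_1Q^1).
\]
The multiple of $e$ has terms only of degrees $0$ and $d-2$ in $\uS$. Hence
\[
\sigma(\Mor_n)=[\uS,\uU]\,N_{n-1},
\]
where $N_{n-1}$ is the part of $N$ of degree $n-1$ in $\uS$. Now put $\uS=z\uT$ in the second line of \eqref{differences}, divide by $1-z$ and apply $\sigma$. This gives $N|_{\uS=z\uT}=(1+z+\dots+z^{d-3})\,g$, and the coefficient of $z^{n-1}$ is
\begin{equation}\label{value}
N_{n-1}|_{\uS=\uT}=g.
\end{equation}

Let $\bD_n(\uY)$ be the $(n+1)\times n$ matrix of multiplication by $[\uS,\uY]$, from forms of degree $n-1$ to forms of degree $n$. It has $Y_1$ on the diagonal, $-Y_0$ just below it, and zeros elsewhere. Its minor omitting the row of $\uS^{\uv}$ is therefore $(-1)^{v_0}\uY^{\uv}$. Taking the factor $[\uS,\uU]$ out of every column of $\sigma(\bM)$, we obtain
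\[
\sigma(\bM)=\bD_n(\uU)\cdot\big(\,\bD_{n-1}(\uT)\ \big|\ N_{n-1}\big).
\]
The second factor is a square matrix. In the expansion of its determinant along the last column, the coefficient of $\uS^{\uw}$ in $N_{n-1}$ is multiplied by the sign $(-1)^{w_0}$ and by the minor $(-1)^{w_0}\uT^{\uw}$. So this determinant is $g$, by \eqref{value}. Omitting the row of $\uS^{\uv}$ on both sides and taking determinants proves the claim.
\end{proof}

\subsection{Minimal generators}

\begin{theorem}\label{mild}
Let $\phi$ be proper, with $\mu=2$, and let every singular point of $\cC$ have multiplicity $2$. Then $\kK$ is minimally generated by the $\binom{d-1}2+2=\frac{(d+1)(d-4)}2+5$ polynomials
\[
\cE_d,\ P,\ Q,\ \Delta^{(1,0)},\ \Delta^{(0,1)},\ \text{and}\ \Delta^{\uv}\ \text{for}\ 2\leq|\uv|\leq d-3.
\]
\end{theorem}

\begin{proof}
Suppose that $P$ is non-axial. By \eqref{sylvester} and Proposition \ref{morley}, the cofactors of $Q$ and the $\Delta^{\uv}$ are, up to sign, all the monomials in $U_0,U_1$ of degree at most $d-3$, each occurring once. So Theorem \ref{test}(3) applies.

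If $P$ is axial, then $d=4$ by Proposition \ref{geometry}. Comparing \eqref{cramer} with \eqref{evenforms} gives $\Delta^{(1,0)}=-F^0_{1,2}$ and $\Delta^{(0,1)}=F^1_{1,2}$. The claim is then Theorem \ref{even} with $k=2$.
\end{proof}

\begin{example}
The quintic parametrized by $(T_0T_1^4,\ T_1^5-T_0^5,\ -T_0^4T_1)$ has $P$ as in \eqref{nonax} and $Q=T_0^3X_0+T_1^3X_2$, so $g=T_0^4U_0+T_1^4U_1$. The only value of $n$ is $2$, and one choice in \eqref{differences} gives
\[
\bM=\begin{pmatrix}
X_2&T_0X_0X_1-T_1X_0^2\\
-X_1&T_1X_2^2-T_0X_0^2\\
X_0&T_0X_2^2-T_1X_1X_2
\end{pmatrix}.
\]
The minors omitting the first, second and third rows have cofactors $U_0^2$, $-U_0U_1$ and $U_1^2$.
\end{example}

\section{Does the argument reach $\mu\geq3$?}\label{final}

The step that needs $\mu=2$ is the last assertion of Lemma \ref{quotient}. Suppose that $P=p_1X_0-p_0X_1$ with $p_0,p_1$ coprime of degree $\mu$, and give $U_0$ bidegree $(-\mu,1)$. The cokernel of $\sigma$ in bidegree $(i,1)$ is then $(R/\langle p_0,p_1\rangle)_{i+\mu}\,U_0$, which is nonzero for $0\leq i\leq\mu-2$. For $\mu=2$ this affects only $\uT$-degree $0$, where $\kK$ is generated by $\cE_d$. For $\mu\geq3$ it also affects the degrees $1,\dots,\mu-2$, and the argument does not determine the generators there. This agrees with the two curves with $\mu=3$ and $d=10$ reported in \cite[Section 6]{CD14}, whose lists of generator bidegrees differ only in $\uT$-degree $1$.

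\end{document}
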